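\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\AAA{{\mathbb A}}
\def\GG{{\mathbb G}}
\def\Fb{{\overline{\FF}_p}}
\def\Ql{{\overline{\QQ}_\ell}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cV{{\cal V}}
\def\fg{{\mathfrak g}}
\def\rk{\operatorname{rank}}
\def\ft{\operatorname{ft}}
\def\stmt#1{\par\bigskip\noindent{\bf #1}\ }
\def\pf{\par\medskip\noindent{\bf Proof.}\ }
\def\qed{\hfill$\Box$\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Elliptic curves of prescribed rank\\[3pt]
over function fields of characteristic $p$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We show
that over every function field with constant field $k$, every integer
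$r\ge 0$ is the Mordell-Weil rank of a non-isotrivial elliptic curve.
Over $k(T)$ we can also prescribe the torsion: each possible torsion group
occurs with every rank from its minimal one onwards. The main step is that
the rank of an elliptic curve over $\Fb(T)$ with a place of multiplicative
reduction can always be raised by exactly one by substituting a rational
function for $T$.
\end{abstract}

\subsection*{0. Introduction}

Tate and Shafarevich [TaSh] discovered that elliptic curves over a rational
function field of characteristic $p$ can have arbitrarily large rank. Their
curves are isotrivial, that is, they have constant $j$-invariant.
Non-isotrivial examples were found by Shioda [Sh2] over $\Fb(T)$ and by
Ulmer [Ul1] over $\FF_p(T)$.

Further constructions are due to Berger [Ber], Occhipinti [Oc] and Ulmer
[Ul3], among others. In these papers one substitutes $T^d$ for $T$ in a
specially chosen equation, so that the elliptic surface is dominated by a
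product of curves. The rank is then expressed through character sums or
through homomorphisms between Jacobians. This yields many values of the rank,
for special curves and over a rational base.

Once the rank is known to be unbounded, one wants to know which groups
actually occur. The torsion subgroups over rational function fields have been
listed by Cox and Parry [CoPa] and, including the $p$-part, by McDonald [Mc].
Over $\CC(T)$ the ranks $0,\ldots,18$ are realized by elliptic K3 surfaces
[Co]. We are not aware of a result in the literature that gives all ranks
over a field such as $\Fb(T)$, or that controls rank and torsion together
when the rank is large.

In this paper we settle the question of the rank for all function fields
over algebraically closed fields of positive characteristic, including
characteristics $2$ and $3$: every rank occurs (Theorem 2.6). Over $k(T)$ we
show in addition that the ranks compatible with a given torsion group form an
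interval $[r_0,\infty)$ (Theorem 2.7). The number $r_0$ is not always $0$
(Example 3.1). Both results come from Theorem 2.3. It says that for
{\it every} elliptic curve $E$ over $K=\Fb(T)$ with a place of multiplicative
reduction there is a rational function field $K'$ of degree $2$ or $4$ over
$K$ with $E(K')\cong E(K)\times\ZZ$.

The new point is forced by parity. An $L$-polynomial of odd degree vanishes
at the center after a constant field extension. For Picard numbers this
observation goes back to Swinnerton-Dyer (see [Ar]), and it was used in [BHT]
to produce rational curves on K3 surfaces. To turn the zero into a point we
use Qiu's proof [Qi] of the conjecture of Birch and Swinnerton-Dyer in
analytic rank $1$.

Most of the work goes into excluding further points over all constant field
extensions at once. We do this by a monodromy calculation with the methods of
Katz [Ka1], [Ka2]. For quadratic twists in characteristic $p\ge 5$ such
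calculations were made by Katz [Ka3] and Hall [Ha], and they were applied to
the zeros of $L$-functions in [CFJ]; see also [Ul2]. We have to keep the base
curve rational, to allow wild ramification and characteristic $2$, and at the
end to pass to a prescribed base curve. So we give the calculation in full.

\subsection*{1. Basic facts}

Let $X$ be a smooth projective curve of genus $g$ over $\Fb$, with function
field $K$, and let $E$ be a non-isotrivial elliptic curve over $K$. The group
$E(K)$ is finitely generated, and it does not change if $\Fb$ is replaced by
a bigger algebraically closed field. We refer to [Ul4] for the standard facts
about such curves.

Fix a prime $\ell\neq p$. The first $\Ql$-cohomology of the smooth fibers of
$E$ is an irreducible lisse sheaf of rank $2$. We write $\cV$ for its middle
extension to $X$. Inertia acts on $\cV$ trivially at the good places, and
through one unipotent Jordan block of size $2$ at the multiplicative places.
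If $N$ is the degree of the conductor of $E$, then
$$H(E)=H^1(X,\cV)(1)\qquad\hbox{has dimension}\qquad N+4g-4.$$
In particular $N\ge 4$ if $X=\PP^1$. The cup product is a non-degenerate
symmetric form on $H(E)$. A model of $E$ over $\FF_q(X)$ gives an isometry
$Fr$ of $H(E)$ whose characteristic polynomial has rational coefficients, and
$$L(E/\FF_q(X),s)=\det(1-q^{1-s}Fr).$$
Let $\nu(E)$ be the number of eigenvalues of $Fr$ that are roots of unity,
counted with multiplicity. It does not depend on the model.

\stmt{Theorem 1.1.} [Ta], [Qi] {\it
We have $\rk E(K)\le\nu(E)$, with equality if $\nu(E)\le 1$.}

\pf
Enlarge $\FF_q$ so that all points of $E(K)$ are defined over $\FF_q(X)$ and
all roots of unity among the eigenvalues are $1$. Then $\nu(E)$ is the order
of the $L$-function at $s=1$. By [Ta] this order is an upper bound for the
rank. By [Qi] an elliptic curve of analytic rank $1$ over a global function
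field, of any characteristic, has rank $1$.
\qed

The next lemma is a familiar use of Chebotarev's theorem (compare [Ch]). By
the {\bf monodromy group} of a sheaf we always mean the Zariski closure of
the image of the geometric fundamental group.

\stmt{Lemma 1.2.} {\it
Let $\cG$ be an orthogonal lisse sheaf of rank $n$ on a dense open subset of
$\AAA^1$ over $\FF_q$. Suppose that its monodromy group contains $SO(n)$ and
that the characteristic polynomials of its Frobenius elements have rational
coefficients. Then there are infinitely many closed points at which the
number of roots of unity among the Frobenius eigenvalues is $0$ if $n$ is
even, and $1$ if $n$ is odd.}

\pf
Choose $m$ such that $\zeta^m=1$ for all roots of unity $\zeta$ of degree at
most $n$ over $\QQ$. For $\gamma\in O(n)$ let $P_\gamma$ be the
characteristic polynomial of $\gamma^m$. Consider the condition
$P_\gamma(1)\neq 0$ if $n$ is even, and $P_\gamma'(1)\neq 0$ if $n$ is odd.
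It holds on a non-empty Zariski open subset of $SO(n)$. So it defines a
non-empty open subset of the arithmetic fundamental group that is stable
under conjugation. By Chebotarev's theorem this subset contains the Frobenius
elements of infinitely many closed points.

At these points the number of roots of unity among the eigenvalues is at most
$0$, respectively $1$. It is congruent to $n$ modulo $2$, because the other
eigenvalues come in pairs $\lambda,\lambda^{-1}$.
\qed

To recognize $SO(n)$ we use a variant of Deligne's argument for Lefschetz
pencils [De, 4.4].

\stmt{Lemma 1.3.} {\it
Let $W$ be an orthogonal space over $\Ql$ and let $G\subseteq O(W)$ be a
Zariski closed subgroup that acts irreducibly. Suppose that $G$ contains
\begin{itemize}
\item[a)] a reflection and a unipotent element $u\neq 1$, or
\item[b)] a unipotent element $u$ with Jordan blocks of sizes $3,1,\ldots,1$.
\end{itemize}
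Then $W$ is an orthogonal sum $W_1\oplus\cdots\oplus W_s$ of subspaces of
dimension at least $3$ that are permuted transitively by $G$, and $G$
contains every $SO(W_i)$.}

\pf
The Lie algebra $\fg$ of $G$ acts semisimply on $W$ by Clifford's theorem.
It contains the non-zero nilpotent element $\log u$. We identify
$\mathfrak{so}(W)$ with $\wedge^2W$ by $(v\wedge w)(x)=(w,x)v-(v,x)w$.

We claim that there are a non-degenerate subspace $U\neq 0$ and subspaces
$P\subseteq U^\perp$ and $\mathfrak k\subseteq\wedge^2U^\perp$ with
$$\fg=\wedge^2U\ \oplus\ (U\wedge P)\ \oplus\ \mathfrak k .$$
In case a) let $U$ be the $(-1)$-eigenspace of the reflection, and decompose
$\fg$ under conjugation by the reflection. In case b) the Jacobson-Morozov
theorem puts $\log u$ into a copy of $\mathfrak{sl}_2$ in $\fg$. Under it $W$
is the orthogonal sum of an irreducible module $U$ of dimension $3$ and a
trivial module. So this copy is $\wedge^2U$, and the claim follows by
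decomposing $\fg/\wedge^2U$ into its isotypic parts.

Put $W_1=U+P$. For $\kappa\in\mathfrak k$, $v\in U$ and $w,w'\in P$ we have
$$[\kappa,v\wedge w]=v\wedge\kappa w\qquad\hbox{and}\qquad
[v\wedge w,v\wedge w']=-(v,v)\,w\wedge w'.$$
Hence $W_1$ is stable under $\fg$, and $\wedge^2W_1\subseteq\fg$. The radical
of $W_1$ has a $\fg$-stable complement $W'$ in $W_1$, and $W'$ contains a
non-isotropic vector $w$. For $x$ in the radical we get
$(w,w)x=(x\wedge w)(w)\in W'$, so $x=0$. Thus $W_1$ is non-degenerate and $G$
contains $SO(W_1)$.

The translates of $W_1$ under $G$ are $\fg$-stable and span $W$, so $\log u$
is non-zero on one of them. As $\mathfrak{so}(1)$ and $\mathfrak{so}(2)$
contain no non-zero nilpotent elements, $\dim W_1\ge 3$. Therefore all
translates are irreducible $\fg$-modules. A translate on which $\wedge^2W_1$
acts trivially is orthogonal to $W_1$. Any other translate meets $W_1$ in a
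non-zero subspace and hence equals $W_1$.
\qed

Next we fix notation for sheaves on $\AAA^1$ over $\Fb$. We write $\cF(x)$
for the representation of the inertia group $I_x$ given by $\cF$, and put
$$\Phi_x\cF=\cF(x)/\cF(x)^{I_x}.$$
Fix a non-trivial character $\psi$ of $\FF_p$. For $c\in\Fb$ let $\cL_c$ be
the Artin-Schreier sheaf attached to $\psi$ and the function $x\mapsto cx$.
For odd $p$ let $\cK$ be the Kummer sheaf of order $2$ on $\GG_m$, extended
by zero.

Let $I^1\subset I_\infty$ be the ramification group with upper index $1$.
The invariants of $I^1$ in a representation of $I_\infty$ form its part of
slope $<1$. The map $c\mapsto\cL_c|I^1$ is an injective homomorphism.
Consequently, every character of a finite subgroup of $\Fb$ has the form
$c\mapsto\cL_c(\sigma)$ for some $\sigma\in I^1$.

We call a sheaf on $\AAA^1$ {\bf admissible} if it is the middle extension of
a non-constant irreducible lisse sheaf and is tame at $\infty$. We then write
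$\widehat\cF$ for the restriction of its Fourier transform to $\GG_m$.

\stmt{Theorem 1.4.} [Lau], [Ka1], [Ka2] {\it
Let $\cF$ be admissible.
\begin{itemize}
\item[a)] $\widehat\cF$ is lisse and irreducible. Its stalk at $a$ is the
$H^1$ of $\PP^1$ with coefficients in the middle extension of
$\cF\otimes\cL_a$.
\item[b)] $\widehat\cF$ is tame at $0$. If the eigenvalues of inertia on
one of $\cF(\infty)$ and $\Phi_0\widehat\cF$ are $\pm1$, then these two
representations have the same Jordan form.
\item[c)] We have
$$\widehat\cF(\infty)\cong\bigoplus_{x\in\Fb}\cL_x\otimes\ft(\Phi_x\cF).$$
Here the local Fourier transform $\ft$ is an equivalence onto the
representations of $I_\infty$ with slopes $<1$. It sends dimension $m$ and
Swan conductor $s$ to dimension $m+s$ and Swan conductor $s$. It preserves
the trivial character and, for odd $p$, the character of order $2$.
\item[d)] Let $\cF'$ also be admissible, and suppose that
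$\widehat\cF\otimes\widehat{\cF'}$ is irreducible of rank at least $2$. Then
the middle convolution $\cG=\cF*\cF'$ is admissible, and
$\widehat\cG\cong\widehat\cF\otimes\widehat{\cF'}$. For almost all $a$ the
stalk $\cG_a$ is the $H^1$ of $\PP^1$ with coefficients in the middle
extension of $\cF\otimes[T\mapsto a-T]^*\cF'$.
\end{itemize}}

\pf
Parts a), b) and c) are Fourier inversion and Laumon's principle of
stationary phase; see [Lau, 2.3, 2.4] and [Ka1, 7.3--7.5]. For the stalks and
the Fourier transform of a middle convolution see [Ka2, 2.8, 2.10]. In d) the
sheaf $\widehat\cF\otimes\widehat{\cF'}$ is lisse on $\GG_m$, is tame at $0$
and has slopes $\le 1$ at $\infty$. So stationary phase for the inverse
transform shows that $\cG$ is tame at $\infty$.
\qed

\stmt{Corollary 1.5.} {\it
Let $\cG$ be an admissible orthogonal sheaf of generic rank $n$ with
$\dim\Phi_x\cG\le 2$ for all $x\in\Fb$. If its monodromy group $G$ satisfies
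a) or b) of Lemma 1.3, then $G$ contains $SO(n)$.}

\pf
An inertia group at a finite point fixes a subspace of codimension at most
$2$. So it fixes a non-zero vector in each $W_i$, and hence maps each $W_i$
to itself. The set of the $W_i$ therefore defines a connected \'etale
covering of $\AAA^1$ that is tame at $\infty$. Such a covering is trivial.
\qed

Finally, we need to control torsion points.

\stmt{Lemma 1.6.} {\it
Let $K'/K$ be a separable quadratic extension. Suppose that it is ramified at
a place where $E$ has good ordinary reduction, or wildly ramified at a place
where $E$ has multiplicative reduction. Then $E(K')$ and $E(K)$ have the same
torsion.}

\pf
A new torsion point would generate $K'$. At a good ordinary place, reduction
is injective on all geometric torsion points. (For the $p^m$-torsion it is a
surjection between two groups of order $p^m$.) So inertia acts trivially on
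them. At a multiplicative place the torsion points are defined over
extensions generated by roots of the Tate parameter, and the separable
subextensions of these are tame.
\qed

\subsection*{2. The main results}

Let $K=\Fb(T)$, and let $E$ be an elliptic curve over $K$ with at least one
place of multiplicative reduction. Such a curve is non-isotrivial. Let
$S\subset\Fb$ be the set of its finite bad places. We consider two
situations.
\begin{itemize}
\item[(G)] $E$ has good ordinary reduction at $\infty$, and the elements of
$S$ are linearly independent over $\FF_p$.
\item[(M)] $E$ has multiplicative reduction at $\infty$, and if $p=2$ the
cardinality of $S$ is odd.
\end{itemize}
Situation (G) can always be reached by a change of coordinate. Indeed, we may
assume that all bad places $t_i$ are finite. In the coordinate $1/(T-b)$ they
become $1/(t_i-b)$. These are linearly independent rational functions of $b$.
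So their values are linearly independent over $\FF_p$ for almost all $b$, and
almost all $b$ are good ordinary places.

In both situations $\cV$ is admissible. We put $n=N$ in case (G) and $n=N-1$
in case (M).

\stmt{Lemma 2.1.} {\it
\begin{itemize}
\item[a)] $\widehat\cV$ has rank $n$. The group $I^1$ acts on it through the
characters $\cL_x$ with $x\in S$, and the multiplicity of $\cL_x$ is the
conductor exponent of $E$ at $x$.
\item[b)] Inertia at $0$ acts on $\widehat\cV$ unipotently, with Jordan
blocks of sizes $2,2,1,\ldots,1$ in case (G) and $3,1,\ldots,1$ in case (M).
\item[c)] In case (G), and for $p=2$ also in case (M), $\widehat\cV$ is
primitive. That is, it is not a direct sum of two or more non-zero subspaces
that are permuted by the fundamental group.
\end{itemize}}

\pf
Parts a) and b) follow from Theorem 1.4 c) and b).

For c) suppose that there is such a decomposition. The projectors onto the
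summands span a subsheaf of $End(\widehat\cV)$ that is a transitive
permutation representation. Let $\cal Q$ be a non-trivial irreducible summand
of it. Inertia at $0$ acts on $\cal Q$ unipotently and through a finite
group, so $\cal Q$ is lisse on $\AAA^1$.

By a) there is a $c\in\Fb$ such that ${\cal Q}\otimes\cL_{-c}$ has non-zero
invariants under $I^1$. All slopes of this sheaf at $\infty$ are $\le 1$, and
one of them is $<1$. Its Euler characteristic on $\AAA^1$, which is the rank
minus the Swan conductor, is therefore positive. So its $H^2_c$ is non-zero,
and the sheaf is trivial. Hence ${\cal Q}\cong\cL_c$ with $c\neq 0$, which
gives $\widehat\cV\otimes\cL_c\cong\widehat\cV$. By a) the translation by $c$
preserves $S$ and the conductor exponents.

For $p=2$ in case (M) this contradicts the parity of $\#S$. In case (G) take
a multiplicative place $x$. If $p$ is odd, then $x$, $x+c$, $x+2c$ are three
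linearly dependent elements of $S$. If $p=2$, then $x$ and $x+c$ contribute
only $2$ to $N\ge 4$, so there is a further $y\in S$. Now $x$, $x+c$, $y$,
$y+c$ are four elements of $S$ with sum $0$. Either way (G) is violated.
\qed

For $a\in\Fb^{\,*}$ define a separable quadratic extension $K_a=K(Z)$ by
$$Z^2=a-T\quad\hbox{if $p$ is odd},\qquad Z^2+Z=aT\quad\hbox{if $p=2$}.$$
Note that $K_a=\Fb(Z)$ is again a rational function field. Let $E_a$ be the
twist of $E$ by $K_a/K$.

\stmt{Proposition 2.2.} {\it
Assume (G) or (M). Then for infinitely many $a$ we have
$$\rk E_a(K)=\nu(E_a)=\begin{cases}0&\hbox{if $n$ is even,}\\
1&\hbox{if $n$ is odd.}\end{cases}$$}

\pf
Over a dense open subset of the $a$-line the spaces $H(E_a)$ form an
orthogonal lisse sheaf $\cG$, which is defined over a finite field. By
Lemma 1.2 and Theorem 1.1 it suffices to show that $\cG$ has rank $n$ and
that its monodromy group $G$ contains $SO(n)$.

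First let $p=2$. Then geometrically $\cG=\widehat\cV$, which is irreducible
of rank $n$. In case (M) condition b) of Lemma 1.3 holds by Lemma 2.1 b). In
case (G) take a multiplicative place $x_0\in S$. Since $S$ is linearly
independent, there is a $\sigma\in I^1$ with $\cL_{x_0}(\sigma)=-1$ and
$\cL_x(\sigma)=1$ for the other $x\in S$. By Lemma 2.1 a) it acts as a
reflection, so condition a) of Lemma 1.3 holds. In both cases Lemma 2.1 c)
shows that there is only one summand $W_i$.

Now let $p$ be odd. The Fourier transform of $\cK$ is $\cK$, and
$\widehat\cV\otimes\cK$ is irreducible of rank $n\ge 3$. So by Theorem 1.4 d)
we can identify $\cG$ geometrically with the admissible sheaf $\cV*\cK$. As
$\widehat\cV(0)\otimes\cK$ has no invariants, $\cG(\infty)$ has the same
Jordan form as this representation. Thus $\cG$ has rank $n$. Squaring a
generator of the inertia at $\infty$, we find a unipotent element of $G$ with
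the Jordan blocks of Lemma 2.1 b).

At a finite point $x$ Theorem 1.4 c) gives
$$\ft(\Phi_x\cG)\cong\ft(\Phi_x\cV)\otimes\cK.$$
A tame twist changes neither the dimension nor the Swan conductor, so
$\dim\Phi_x\cG=\dim\Phi_x\cV\le 2$. If $x$ is multiplicative, then
$\Phi_x\cV$ is the trivial character and $\Phi_x\cG$ is the character of
order $2$. So in case (G) the group $G$ contains a reflection. In both cases
Corollary 1.5 applies.
\qed

\stmt{Theorem 2.3.} {\it
Let $E$ be an elliptic curve over $K=\Fb(T)$ with at least one place of
multiplicative reduction. Then there is a rational function field $K'$,
separable of degree $2$ or $4$ over $K$, such that
$$E(K')\cong E(K)\times\ZZ\qquad\hbox{and}\qquad\nu(E/K')=\nu(E/K)+1.$$}

\pf
For every $a$ we have
$$\rk E(K_a)=\rk E(K)+\rk E_a(K),\qquad \nu(E/K_a)=\nu(E/K)+\nu(E_a).$$
When we apply Proposition 2.2 for odd $p$, we take for $a$ a good ordinary
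place. Then Lemma 1.6 shows that the torsion does not grow in $K_a$. For
$p=2$ the same lemma applies at the place $\infty$, in both situations (G)
and (M).

Choose the coordinate so that (G) holds, and take $a$ as in Proposition 2.2.
If $N$ is odd, then $K'=K_a$ has the required properties.

If $N$ is even, then passing to $K_a$ changes neither the rank, nor the
torsion, nor $\nu$. Every bad place splits in $K_a$. So over $K_a$ the
conductor has degree $2N$ and the number of bad places is even. Choose a
coordinate of $K_a$ that puts a multiplicative place at $\infty$. We are then
in situation (M) with $n=2N-1$, and a second application of Proposition 2.2
yields $K'$.
\qed

Since $E$ still has a multiplicative place over $K'$, the theorem can be
iterated.

\stmt{Corollary 2.4.} {\it
For every $p$ and every $r\ge 0$ there is a semistable non-isotrivial
elliptic curve $E$ over $K=\Fb(T)$ with $\rk E(K)=\nu(E)=r$.}

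\pf
We start with one of two curves from [Bea], namely
$$\begin{array}{lll}
Y^2+TXY+Y=X^3, & \Delta=T^3-27 & \hbox{if }p\neq 3,\\[3pt]
Y^2+(1-T)XY-TY=X^3-TX^2,\ & \Delta=T^5(T^2-11T-1)\ & \hbox{if }p=3.
\end{array}$$
Each has exactly four bad places, all of them multiplicative. So $H(E)=0$.
Now apply Theorem 2.3 $r$ times. Semistability is preserved by base change.
\qed

We now move these curves to an arbitrary base.

\stmt{Proposition 2.5.} {\it
Let $E$ be a semistable non-isotrivial elliptic curve over $\Fb(T)$, and let
$X$ be a smooth projective curve of genus $g$ over $\Fb$. For every odd
$d\ge 2g+3$ there is a separable morphism $X\to\PP^1$ of degree $d$,
unramified above the bad places of $E$, such that the pullback $E'$ of $E$
satisfies $\nu(E')=\nu(E)$.}

\pf
A line bundle of degree $d$ on $X$ separates subschemes of length $4$. So in
its linear system the divisors with a triple point, or with two double
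points, have codimension at least $2$, and the general divisor is reduced.
A general pencil therefore gives a separable map $f:X\to\PP^1$ of degree $d$
such that each non-trivial inertia group acts on the sheets through a single
transposition. This also holds for $p=2$.

The inertia groups generate the Galois group, which is thus the symmetric
group $S_d$. Hence $\cR=f_*\Ql/\Ql$ is irreducible. Let $B$ be the set of
branch points. For $y\in B$ the representation $\Phi_y\cR$ is a character of
order $2$.

We may assume that $E$ satisfies (G) and that $\infty\notin B$. Then $\cR$ is
admissible. After multiplying $f$ by a suitable constant, we may also assume
that the $\FF_p$-spans of $S$ and $B$ meet only in $0$.

We first show that $\widehat\cV\otimes\widehat\cR$ is irreducible. Let $\Pi$
be the kernel of the action of $\pi_1(\GG_m)$ on $\widehat\cR$. Since
$\widehat\cV$ is primitive, its restriction to $\Pi$ is isotypic by
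Clifford's theorem. Fix $x_0\in S$. There is a $\sigma\in I^1$ with
$\cL_{x_0}(\sigma)\neq 1$ and $\cL_c(\sigma)=1$ for all other $c\in S\cup B$.
By Theorem 1.4 c) it lies in $\Pi$, and it has a simple eigenvalue on
$\widehat\cV$. So $\Pi$ acts irreducibly on $\widehat\cV$. Consequently every
subrepresentation of $\widehat\cV\otimes\widehat\cR$ is the tensor product of
$\widehat\cV$ with a subrepresentation of $\widehat\cR$. This proves the
irreducibility.

By Theorem 1.4 d) the sheaf $\cG=\cV*\cR$ is admissible. Let $E'_a$ be the
pullback of $E$ under $a-f$. For almost all $a$ this map is unramified above
$S$, and
$$H(E'_a)=H(E)\oplus\cG_a(1).$$
So $\cG(1)$ is an orthogonal sheaf over a finite field whose characteristic
polynomials have rational coefficients. Its rank is $(d-1)N+4g$, which is
even.

The sums $x+y$ with $x\in S$ and $y\in B$ are pairwise distinct. Since $E$ is
semistable, $\ft(\Phi_x\cV)$ is the trivial character for all $x\in S$. So
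Theorem 1.4 c) shows that $\cG$ is lisse outside these sums and that
$\Phi_{x+y}\cG\cong\Phi_y\cR$. In particular all $\Phi_z\cG$ have dimension
at most $1$, and the monodromy group contains a reflection.

By Theorem 1.4 b) inertia at $0$ acts unipotently and non-trivially on both
$\widehat\cV$ and $\widehat\cR$. On their tensor product it therefore has a
Jordan block of size at least $3$. By the same theorem $\cG(\infty)$ is
unipotent and non-trivial.

Now Corollary 1.5 and Lemma 1.2 give infinitely many $a$ with
$\nu(E'_a)=\nu(E)$.
\qed

\stmt{Theorem 2.6.} {\it
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$L\neq k$ be a finitely generated extension of $k$. Then for every $r\ge 0$
there is an elliptic curve over $L$ with $j\notin k$ and Mordell-Weil rank
exactly $r$. If $L$ is the function field of a curve, it can be chosen
semistable.}

\pf
Let $E/\Fb(T)$ be as in Corollary 2.4. We look for a non-constant function in
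$L$ such that substituting it for $T$ does not increase the rank.

Suppose first that $L=k(X)$ for a smooth projective curve $X$. If $k=\Fb$,
then Proposition 2.5 and Theorem 1.1 give $r\le\rk E'(L)\le\nu(E')=r$.

For general $k$, spread $X$ out to a smooth projective curve over a smooth
$\Fb$-subalgebra of $k$. Let $O$ be the henselization of this algebra at a
maximal ideal. It is algebraic over the algebra, so we can embed it into $k$.
We obtain a curve ${\cal X}/O$ with closed fiber $X_0/\Fb$. Take
$f_0:X_0\to\PP^1$ as in Proposition 2.5. The line bundle $f_0^*{\cal O}(1)$
lifts to $\cal X$, because points of $X_0$ do. Its sections lift as well,
because its $H^1$ vanishes. So $f_0$ lifts to a morphism
${\cal X}\to\PP^1_O$, which is \'etale above the bad places of $E$.

The pullback of the minimal elliptic surface of $E$ is then smooth and
projective over $O$. Its geometric fibers are minimal elliptic surfaces with
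the same configuration of singular fibers. The Picard number does not
decrease under specialization [MaPo, Proposition 3.6]. By the Shioda-Tate
formula the rank over $k(X)$ is therefore at most the rank over $\Fb(X_0)$,
which is $r$. It is at least $r$ since $L$ contains $\Fb(T)$.

Finally let $L$ have transcendence degree at least $2$. By Bertini's theorem
there is a $T\in L$ such that $L$ is the function field of a geometrically
integral variety $Y$ over $k(T)$. For $c\in\Fb$ let $E^c$ be obtained from
$E$ by the substitution $T\mapsto T+c$. A point of $E^c(L)$ outside
$E^c(k(T))$ is a non-constant rational map from $Y$ to $E^c$. It makes $E^c$
geometrically a quotient of the Albanese variety of $Y$. Such quotients lie
in finitely many geometric isogeny classes. The curves $E^c$ lie in
infinitely many, since the $j$-invariants of isogenous curves have the same
set of poles. So for some $c$ the group $E^c(L)=E^c(k(T))$ has rank $r$.
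\qed

\stmt{Theorem 2.7.} {\it
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $M$
be the torsion subgroup of some non-isotrivial elliptic curve over $k(T)$.
Then there is an integer $r_0$, depending only on $M$ and $p$, such that
$$\ZZ^r\times M$$
is the Mordell-Weil group of a non-isotrivial elliptic curve over $k(T)$ if
and only if $r\ge r_0$. If $\#M\le 4$ or $M\cong(\ZZ/3)^2$, then $r_0=0$.}

\pf
Suppose that $E(k(T))\cong\ZZ^r\times M$. We will find a curve $E_0$ over
$\Fb(T)$ with a multiplicative place, with torsion $M$ and with rank at most
$r$. Theorem 2.3 then realizes $\ZZ^{r'}\times M$ for all $r'\ge\rk E_0$,
over $\Fb(T)$ and hence over $k'(T)$ for every algebraically closed $k'$ of
characteristic $p$. This proves the first assertion.

For the small groups we take $E_0$ from the following table.
$$\begin{array}{|c|l|l|}\hline
M & \hbox{equation} & \hbox{reducible fibers}\\ \hline\hline
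0 & Y^2+XY=X^3+T & II^*\\
\ZZ/2 & Y^2+XY=X^3+TX & I_2,\ III^*\\
\ZZ/3 & Y^2+XY+TY=X^3 & I_3,\ IV^*\\
\ZZ/4 & Y^2+XY-TY=X^3-TX^2 & I_4,\ I_1^*\\
(\ZZ/2)^2,\ p\neq 2 & Y^2=X(X-1)(X-T) & I_2,\ I_2,\ I_2^*\\
(\ZZ/3)^2,\ p\neq 3 & X^3+Y^3+1=TXY & I_3,\ I_3,\ I_3,\ I_3\\ \hline
\end{array}$$
The fiber types follow from Tate's algorithm, also for $p=2$ and $p=3$. The
two excluded cases do not arise, as $M$ cannot contain $(\ZZ/p)^2$. The first
five curves have multiplicative reduction at $T=0$, and the last one is
semistable. All six give rational elliptic surfaces, and the Shioda-Tate
formula shows that the rank is $0$. Since the N\'eron-Severi lattice is
unimodular, the square of the order of the Mordell-Weil group is the product
of the orders of the component groups. So the obvious torsion points generate
the whole group. This also proves the last assertion.

In the remaining cases $\#M>4$, and $M$ contains a point $P$ of order at
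least $4$. There is a unique equation of $E$ in Tate normal form
$$Y^2+(1-c)XY-bY=X^3-bX^2\qquad\hbox{with}\quad P=(0,0).$$
Let $K_0\subseteq k(T)$ be generated over $\Fb$ by $b$, $c$ and the
coordinates of the points of $M$. For given $j=j(E)$ there are only finitely
many possibilities for these generators, so $K_0$ is finite over $\Fb(j)$.
As $j\notin k$, the curve with function field $K_0$ is dominated over $k$ by
$\PP^1$. So $K_0$ is a rational function field over $\Fb$. Let $E_0/K_0$ be
given by the above equation. Then
$$M\subseteq E_0(K_0)\subseteq E(k(T)),$$
so $E_0$ has torsion $M$ and rank at most $r$.

It remains to see that $E_0$ has multiplicative reduction at a pole of $j$.
If not, then over the completion $F$ at this pole it is the twist of a Tate
curve, with parameter $Q$ say, by a separable quadratic extension $F'/F$. By
[Si, V.5] we have
$$E_0(F)\cong\{u\in F'^*:\ N_{F'/F}(u)\in Q^{\ZZ}\}/Q^{\ZZ}.$$
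The units of norm $1$ form a subgroup of index at most $2$. Its torsion
consists of roots of unity. These lie in $F$ and have norm $1$, so they are
$\pm1$. This gives $\#M\le 4$, a contradiction.
\qed

\subsection*{3. Complements}

The curve $E_0$ in the second half of the last proof is a universal elliptic
curve with torsion $M$, over a modular curve or an Igusa curve of genus $0$.
So the list of all Mordell-Weil groups over $k(T)$ is reduced to the ranks of
finitely many explicit curves in each characteristic. We have not computed
all of these ranks. They can depend on $p$.

\stmt{Example 3.1.}
Let $M$ be one of $\ZZ/5$, $\ZZ/6$, $\ZZ/4\times\ZZ/2$, with $p$ not dividing
$\#M$. Then the universal curve is one of the curves with four multiplicative
places in [Bea]. So $r_0=0$, and $\ZZ^r\times M$ occurs for every $r$.

Now let $M=(\ZZ/4)^2$ with $p$ odd. Every non-isotrivial curve with this
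torsion is a base change of the elliptic modular surface of level $4$. By
[Sh1] the group of sections of that surface is $M$ if $p\equiv 1\bmod 4$, and
$\ZZ^2\times M$ if $p\equiv 3\bmod 4$. So in the first case
$\ZZ^r\times(\ZZ/4)^2$ occurs over $k(T)$ for all $r$, and in the second case
exactly for $r\ge 2$.

\bigskip
Since we kept track of $\nu$, the construction also controls the analytic
rank.

\stmt{Proposition 3.2.} {\it
Let $X$ be a smooth projective geometrically connected curve over a finite
field, and let $r\ge 0$. Then there are a finite extension $\FF_q$ of this
field and a semistable non-isotrivial elliptic curve $E$ over $\FF_q(X)$ such
that for all $m\ge 1$
$$\rk E(\FF_{q^m}(X))=\operatorname{ord}_{s=1}L(E/\FF_{q^m}(X),s)=r.$$}

\pf
Corollary 2.4 and Proposition 2.5 give a semistable non-isotrivial curve over
$\Fb(X)$ with rank $r$ and $\nu=r$. Choose $\FF_q$ as in the proof of
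Theorem 1.1. The eigenvalues of $Fr$ other than $1$ are not roots of unity,
so $1$ has multiplicity $r$ for every power of $Fr$.
\qed

Here $q$ depends on $r$, because each step needs a parameter $a$ from a
sufficiently large finite field. Our method does not show that such a curve
exists over a finite field that is fixed in advance.

\subsection*{\hspace*{10.5em} References}
\begin{itemize}
\item[{[Ar]}] M. Artin: Supersingular K3 surfaces,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 7} (1974), 543-567
\item[{[Bea]}] A. Beauville: Les familles stables de courbes elliptiques sur
$\PP^1$ admettant quatre fibres singuli\`eres,
{\it C. R. Acad. Sci. Paris} {\bf 294} (1982), 657-660
\item[{[Ber]}] L. Berger: Towers of surfaces dominated by products of curves
and elliptic curves of large rank over function fields,
{\it J. Number Theory} {\bf 128} (2008), 3013-3030
\item[{[BHT]}] F. Bogomolov, B. Hassett and Y. Tschinkel: Constructing
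rational curves on K3 surfaces, {\it Duke Math. J.} {\bf 157} (2011), 535-550
\item[{[CFJ]}] B. Cha, D. Fiorilli and F. Jouve: Independence of the zeros of
elliptic curve $L$-functions over function fields,
{\it Int. Math. Res. Not.} (2017), 2614-2661
\item[{[Ch]}] F. Charles: On the Picard number of K3 surfaces over number
fields, {\it Algebra Number Theory} {\bf 8} (2014), 1-17
\item[{[Co]}] D. Cox: Mordell-Weil groups of elliptic curves over $\CC(t)$
with $p_g=0$ or $1$, {\it Duke Math. J.} {\bf 49} (1982), 677-689
\item[{[CoPa]}] D. Cox and W. Parry: Torsion in elliptic curves over $k(t)$,
{\it Compositio Math.} {\bf 41} (1980), 337-354
\item[{[De]}] P. Deligne: La conjecture de Weil II,
{\it Publ. Math. IHES} {\bf 52} (1980), 137-252
\item[{[Ha]}] C. Hall: Big symplectic or orthogonal monodromy modulo $\ell$,
{\it Duke Math. J.} {\bf 141} (2008), 179-203
\item[{[Ka1]}] N. Katz: {\it Exponential Sums and Differential Equations},
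Annals of Math. Studies 124, Princeton, 1990
\item[{[Ka2]}] N. Katz: {\it Rigid Local Systems},
Annals of Math. Studies 139, Princeton, 1996
\item[{[Ka3]}] N. Katz: {\it Twisted $L$-Functions and Monodromy},
Annals of Math. Studies 150, Princeton, 2002
\item[{[Lau]}] G. Laumon: Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil,
{\it Publ. Math. IHES} {\bf 65} (1987), 131-210
\item[{[MaPo]}] D. Maulik and B. Poonen: N\'eron-Severi groups under
specialization, {\it Duke Math. J.} {\bf 161} (2012), 2167-2206
\item[{[Mc]}] R. McDonald: Torsion subgroups of elliptic curves over function
fields of genus $0$, {\it J. Number Theory} {\bf 193} (2018), 395-423
\item[{[Oc]}] T. Occhipinti: A family of elliptic curves of large rank,
{\it J. Number Theory} {\bf 132} (2012), 657-665
\item[{[Qi]}] C. Qiu: The Gross-Zagier-Zhang formula over function fields,
{\it Math. Annalen} {\bf 384} (2022), 625-731
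\item[{[Sh1]}] T. Shioda: Algebraic cycles on certain K3 surfaces in
characteristic $p$, {\it in: Manifolds, Tokyo 1973}, Univ. Tokyo Press, 1975,
pp. 357-364
\item[{[Sh2]}] T. Shioda: An explicit algorithm for computing the Picard
number of certain algebraic surfaces,
{\it Amer. J. Math.} {\bf 108} (1986), 415-432
\item[{[Si]}] J. H. Silverman: {\it Advanced Topics in the Arithmetic of
Elliptic Curves}, Springer GTM 151, New York, 1994
\item[{[Ta]}] J. Tate: On the conjectures of Birch and Swinnerton-Dyer and a
geometric analog, {\it S\'eminaire Bourbaki}, Exp. 306 (1966)
\item[{[TaSh]}] J. Tate and I. R. Shafarevich: The rank of elliptic curves,
{\it Dokl. Akad. Nauk SSSR} {\bf 175} (1967), 770-773
\item[{[Ul1]}] D. Ulmer: Elliptic curves with large rank over function
fields, {\it Ann. of Math.} {\bf 155} (2002), 295-315
\item[{[Ul2]}] D. Ulmer: Geometric non-vanishing,
{\it Invent. Math.} {\bf 159} (2005), 133-186
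\item[{[Ul3]}] D. Ulmer: On Mordell-Weil groups of Jacobians over function
fields, {\it J. Inst. Math. Jussieu} {\bf 12} (2013), 1-29
\item[{[Ul4]}] D. Ulmer: Elliptic curves over function fields,
{\it in: Arithmetic of $L$-functions}, IAS/Park City Math. Ser. 18,
Amer. Math. Soc., 2011, pp. 211-280
\end{itemize}

\end{document}
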